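\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}

\title[Totally invariant subsets via Macaulay duality]{Totally invariant subsets of projective space via Macaulay duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
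We give a short proof of the theorem of Matsuzawa and Yoshikawa that a totally invariant closed subset of a non-invertible endomorphism of $\PP^n_\CC$ is, in suitable coordinates, a union of coordinate subspaces.
The proof includes the linearity of totally invariant subvarieties.
It rests on the trace of polynomial differential forms and on Macaulay's theorem for complete intersections.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the following result of Matsuzawa and Yoshikawa \cite[Theorem~1.1]{MY}.

\begin{theorem}\label{thm:main}
Let $n\geq1$, and let $f\colon\PP^n_\CC\to\PP^n_\CC$ be a surjective morphism that is not an isomorphism.
Suppose that a Zariski closed subset $Z\subseteq\PP^n_\CC$ satisfies $f^{-1}(Z)=Z$ as sets.
Then there is a system of homogeneous coordinates in which each irreducible component of $Z$ is the common zero locus of some of the coordinates.
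\end{theorem}

Nothing more can be said about $Z$, since every proper subset of this shape is the largest proper totally invariant closed subset of some $f$ \cite[Section~5]{MY}.

That a given $f$ has only finitely many totally invariant subvarieties is due to Dinh and Sibony \cite{DS}, and Chang and Luo \cite{CL} found the sharp bound in each codimension.
Their linearity was known for curves in $\PP^2$ \cite{FS,CLN} and for divisors in $\PP^3$ and $\PP^4$ \cite{Hor,BH} before Luo and Meng \cite{LM} proved it in general.
The proof in \cite{LM} uses a relative version of the Scheja--Storch theorem, Grothendieck residues, Serre vanishing, and duality on a singular projective variety.
The proof of Theorem~\ref{thm:main} in \cite{MY} is based on Du Bois complexes of pairs.
It obtains linearity from a relative Bott vanishing theorem and a study of the non-normal locus, and it obtains the common coordinates from local cohomology.

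The proof below uses no sheaf cohomology, residues or derived categories, and it needs no information on the singularities of $Z$.
Both halves of the theorem follow from one property of the trace and two textbook facts on regular sequences.

Here is the idea.
Lift $f$ to a map $F=(F_1,\dots,F_{n+1})$ of $\CC^{n+1}$, homogeneous of degree $q$.
The trace along $F$ turns a relation satisfied by the coefficients of a differential form $F^*\omega$ into a relation satisfied by $\omega$.
We use this twice.
First, let $A$ be an irreducible totally invariant cone of dimension $k$.
Taking for $\omega$ a constant $k$-form, we see that the coordinate ring of $A$ modulo the $F_i$ is nonzero in degree $k(q-1)$.
Macaulay duality converts this into linear relations among the $F_i$ whose coefficients have degree independent of $q$.
For large $q$, the matrix of these coefficients, evaluated at a suitable point, parametrizes a $k$-dimensional vector subspace of $A$.
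Second, let $U,U_1,\dots,U_t$ be totally invariant vector subspaces.
Taking for $\omega$ a polynomial times the volume form of their intersection, we see that $U$ meets $\bigcup_iU_i$ in a reduced scheme.
In degree one, this is the distributive law that produces a common basis.

Several of the ideas come from earlier work.
The division into two steps follows \cite{MY}.
So do the induction on the number of subspaces and the use of the volume form of their intersection, which appear in \cite[Proposition~4.5]{MY}.
The plan of Section~\ref{sec:linear}, to dualize a statement in degree about $k(q-1)$ into one of bounded degree and then take $q$ large, is that of \cite{LM}.
The trace was used in this subject by Kawakami and Totaro \cite{KT} for differential forms, and by Chang and Luo \cite[Lemma~2.1]{CL} for ideals.
Our Lemma~\ref{lem:trace} is an elementary substitute for the splitting theorem of Ning and Nugent \cite[Theorem~6.9]{NN} on which \cite{MY} relies.
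The degree counts resemble arguments with Frobenius powers in \cite{KV,HW}, and Proposition~\ref{prop:radical} is an analogue of the reducedness of intersections of compatibly Frobenius split subschemes \cite[Section~1.2]{BK}.
Our contribution is the reduction of both steps to Corollary~\ref{cor:descent} and Macaulay's theorem, carried out in Theorem~\ref{thm:linear} and Proposition~\ref{prop:radical}.

\section{Traces and regular sequences}

We collect the tools needed in the next two sections.

\begin{notation}\label{not:main}
Put $N=n+1$, $V=\CC^N$ and $S=\CC[x_1,\dots,x_N]$.
Let $F=(F_1,\dots,F_N)\colon V\to V$ be given by homogeneous polynomials of degree $q\geq2$ with $F^{-1}(0)=\{0\}$.
Then $F$ is finite and surjective.
Replacing $F$ by an iterate makes $q$ as large as we wish.

A \emph{cone} is a nonempty Zariski closed subset $A\subseteq V$ that is stable under scalar multiplication.
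Its ideal is denoted by $I(A)$.
It is \emph{totally invariant} if $F^{-1}(A)=A$; in that case $F^*I(A)\subseteq I(A)$.
Total invariance is preserved by finite unions, by intersections, and by iterating $F$.

Let $\Omega^p$ be the free $S$-module of polynomial $p$-forms on $V$.
The \emph{coefficients} of a $p$-form are taken in the basis $dx_{i_1}\wedge\dots\wedge dx_{i_p}$.
Let $K^p(A)\subseteq\Omega^p$ consist of the forms whose pullback to the smooth locus of each irreducible component of $A$ is zero.
\end{notation}

\begin{lemma}\label{lem:trace}
In Notation~\ref{not:main}, for each $p\geq0$ there is a $\CC$-linear map $\tau\colon\Omega^p\to\Omega^p$ such that
\begin{enumerate}
\item $\tau(F^*\eta)=\eta$ and $\tau\bigl((F^*h)\,\eta\bigr)=h\,\tau(\eta)$ for all $h\in S$ and $\eta\in\Omega^p$;
\item $\tau\bigl(I(A)\,\Omega^p\bigr)\subseteq K^p(A)$ for every totally invariant cone $A$.
\end{enumerate}
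\end{lemma}

\begin{proof}
The map $F$ defines an extension of function fields, say of degree $D$.
Let $\pi\colon Y\to V$ be the normalization of the target of $F$ in a Galois closure of this extension.
The $D$ embeddings of the function field of the source into $\CC(Y)$ give morphisms $\sigma_1,\dots,\sigma_D\colon Y\to V$ with $F\circ\sigma_i=\pi$, which the Galois group permutes.
Hence for $\eta\in\Omega^p$ there is a unique rational form $\tau(\eta)$ on $V$ such that
\begin{equation}\label{eq:trace}
 \pi^*\tau(\eta)=\frac1D\sum_{i=1}^D\sigma_i^*\eta .
\end{equation}
The identities in (1) follow from $F\circ\sigma_i=\pi$.

We recall why $\tau(\eta)$ is polynomial.
Off the branch locus, it is the average of the pullbacks of $\eta$ by the local inverses of $F$, so it has no poles there.
Over a general point of a branch divisor, $F$ is analytically a disjoint union of maps $(w_1,\dots,w_N)\mapsto(w_1^m,w_2,\dots,w_N)$.
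In the power series of $\eta$, summation over the $m$ branches leaves only the terms whose dependence on $w_1$ is $(w_1^m)^j$ or $(w_1^m)^j\,d(w_1^m)$ with $j\geq0$.
These are holomorphic on the target.
Thus $\tau(\eta)$ has no polar divisor, and it lies in $\Omega^p$.

For (2), we may assume $A\neq V$.
Let $A'$ be an irreducible component of $A$.
Replace $Y$ by the normalization of its blow-up along $\pi^{-1}(A')$; the identity \eqref{eq:trace} persists.
Now $\pi^{-1}(A')$ is a divisor, and one of its components $E$ dominates $A'$.
Since $Y$ is normal, it is smooth at a general point of $E$.
Total invariance gives $\sigma_i(E)\subseteq F^{-1}(A')\subseteq A$ for all $i$.
So if $\eta\in I(A)\,\Omega^p$, the right side of \eqref{eq:trace} vanishes at a general point $y\in E$.
By generic smoothness, $d\pi$ maps $T_yE$ onto $T_{\pi(y)}A'$.
Hence $\tau(\eta)$ pulls back to zero on the smooth locus of $A'$.
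\end{proof}

The trace will be used only through the following consequence.

\begin{corollary}\label{cor:descent}
Let $A,B$ be totally invariant cones, let $z_1,\dots,z_c\in S$, and let $\omega\in\Omega^p$.
If all coefficients of $F^*\omega$ lie in the ideal $(F^*z_1,\dots,F^*z_c)+I(A)+I(B)$, then
\[
 \omega\in(z_1,\dots,z_c)\,\Omega^p+K^p(A)+K^p(B).
\]
\end{corollary}

\begin{proof}
Write $F^*\omega=\sum_i(F^*z_i)\,\eta_i+\alpha+\beta$ with $\alpha\in I(A)\,\Omega^p$ and $\beta\in I(B)\,\Omega^p$, and apply $\tau$.
\end{proof}

We also need two classical facts.
A subscript on a graded ring or ideal denotes a homogeneous part.

\begin{theorem}[Macaulay; see {\cite[Theorem~6.19]{Voi}}]\label{thm:macaulay}
Let $h_1,\dots,h_N\in S$ be homogeneous of positive degrees, with the origin as their only common zero, so that they form a regular sequence.
Put $Q=S/(h_1,\dots,h_N)$ and $s=\sum_i(\deg h_i-1)$.
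Then $Q_j=0$ for $j>s$, $\dim Q_s=1$, and the multiplication $Q_j\times Q_{s-j}\to Q_s$ is a perfect pairing for $0\leq j\leq s$.
\end{theorem}

\begin{lemma}[{\cite[Theorem~16.2]{Mat}}]\label{lem:quasi}
Let $h_1,\dots,h_k$ be a regular sequence in a ring $R$, and let $H\in R[\xi_1,\dots,\xi_k]$ be homogeneous in the variables $\xi_i$.
If $H(h_1,\dots,h_k)=0$, then all coefficients of $H$ lie in $(h_1,\dots,h_k)$.
\end{lemma}

\section{Linearity of totally invariant cones}\label{sec:linear}

This section shows that an irreducible totally invariant cone is a vector subspace.
We keep Notation~\ref{not:main}.

\begin{lemma}\label{lem:nonzero}
Let $A$ be an irreducible totally invariant cone of dimension $k\geq1$.
Then the ideal $I(A)+(F_1,\dots,F_N)$ does not contain $S_{k(q-1)}$.
\end{lemma}

\begin{proof}
Choose a smooth point $v\in A$ and a $k$-form $\omega$ with constant coefficients that is nonzero on $T_vA$.
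The coefficients of $F^*\omega$ lie in $S_{k(q-1)}$.
If the lemma fails, Corollary~\ref{cor:descent} with $B=A$ and $z_i=x_i$ gives
\[
 \omega=\sum_{i=1}^Nx_i\eta_i+\alpha,\qquad \eta_i\in\Omega^k,\quad\alpha\in K^k(A).
\]
Since $A$ is a cone, $T_{\lambda v}A=T_vA$ for every $\lambda\neq0$.
Evaluate the equation at the point $\lambda v$, restrict it to $T_vA$, and let $\lambda$ tend to $0$.
We find that $\omega$ is zero on $T_vA$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:linear}
Every irreducible totally invariant cone $A\subseteq V$ is a vector subspace.
\end{theorem}

\begin{proof}
Put $k=\dim A$ and $I=I(A)$.
We may assume $0<k<N$.
Choose a reduced complete intersection cone $X\supseteq A$ of dimension $k$ (Lemma~\ref{lem:ci}), with coordinate ring
\[
 R=S/(g_{k+1},\dots,g_N).
\]
Put $b=\sum_j(\deg g_j-1)$, and let $I$ be generated by homogeneous polynomials of degree at most $r$.
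These data do not involve $F$, so after replacing $F$ by an iterate we may assume
\begin{equation}\label{eq:large}
 q>(b+1)(r+1).
\end{equation}
The cone $F(X)$ has dimension $k$.
After a linear change of coordinates, its only point with $x_1=\dots=x_k=0$ is the origin.
Then $F_1,\dots,F_k$ have no common zero on $X$ other than the origin.
So they form a regular sequence in $R$, and Theorem~\ref{thm:macaulay} applies to
\[
 Q=R/(F_1,\dots,F_k),\qquad s=b+k(q-1).
\]
Note that $R\to Q$ is bijective in degrees less than $q$.

We first find relations of degree $b$ among the $F_j$.
Let $J\subseteq Q$ be the image of $I+(F_1,\dots,F_N)$.
By Lemma~\ref{lem:nonzero} we have $J_{s-b}\neq Q_{s-b}$.
By duality, there is a nonzero $u\in Q_b=R_b$ with $uJ_{s-b}=0$.
In fact $uJ=0$.
Indeed, let $h\in J_j$.
If $j>s-b$, then $uh$ has degree greater than $s$.
If $j\leq s-b$, then $uh\,Q_{s-b-j}\subseteq uJ_{s-b}=0$, and $uh=0$ by duality again.

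Since $b+r<q$, the equality $uJ=0$ in $Q$ gives the following equalities in $R$:
\begin{equation}\label{eq:syzygy}
 uI=0,\qquad uF_j=\sum_{i=1}^ka_{ji}F_i\quad(1\leq j\leq N),\qquad\text{with }a_{ji}\in R_b.
\end{equation}
For $j\leq k$ we choose $a_{ji}=u\delta_{ji}$.
Thus $a=(a_{ji})$ is an $N\times k$ matrix whose top $k\times k$ block is $u$ times the identity.

Next, let $P\in I$ be homogeneous of degree $m\leq r$.
With $\xi=(\xi_1,\dots,\xi_k)$ a column of variables, put
\[
 H(\xi)=u\,P(a\xi)\in R[\xi_1,\dots,\xi_k].
\]
This polynomial is homogeneous in $\xi$, and its coefficients lie in $R_{(m+1)b}$.
Since $P(F_1,\dots,F_N)=F^*P\in I$, the equalities \eqref{eq:syzygy} give
\[
 H(F_1,\dots,F_k)=u\,P(uF_1,\dots,uF_N)=u^{m+1}F^*P=0 .
\]
By Lemma~\ref{lem:quasi}, the coefficients of $H$ vanish in $Q$.
Their degree is less than $q$ by \eqref{eq:large}, so they vanish in $R$.
That is, $H=0$.

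Finally, since $R$ is reduced, there is a point $v\in X$ with $u(v)\neq0$.
We have shown that $P(a(v)\xi)=0$ for all $\xi\in\CC^k$ and all $P$ in a generating set of $I$.
So $A$ contains the image of the matrix $a(v)$, which has rank $k$.
As $A$ is irreducible of dimension $k$, it equals this image.
\end{proof}

\begin{remark}
Outside Lemma~\ref{lem:nonzero}, the proof uses only $F(A)\subseteq A$.
That condition alone does not imply the lemma.
The quadric cone $A=\{x_1x_3=x_2^2\}$ is mapped to itself by $F=(x_1^q,x_2^q,x_3^q)$, and its coordinate ring is $\CC[y^2,yz,z^2]$.
Every monomial $y^iz^j$ with $i+j>3q-2$ is divisible by $y^{2q}$, $y^qz^q$ or $z^{2q}$.
Hence $I(A)+(F_1,F_2,F_3)$ contains $S_{2(q-1)}$ as soon as $q\geq3$.
\end{remark}

\section{Totally invariant subspaces are spanned by subsets of one basis}\label{sec:basis}

It remains to put finitely many totally invariant vector subspaces into coordinate position simultaneously.
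We begin with a standard criterion from linear algebra; compare \cite[Chapter~1, Section~7]{PP} and \cite[Lemma~4.2]{MY}.

\begin{lemma}\label{lem:basis}
Let $\mathcal U$ be a finite set of vector subspaces of $V$ that is closed under intersections.
Suppose that
\begin{equation}\label{eq:distributive}
 U\cap(U_1+\dots+U_t)=(U\cap U_1)+\dots+(U\cap U_t)
\end{equation}
for all $t\geq1$ and $U,U_1,\dots,U_t\in\mathcal U$.
Then $V$ has a basis such that each member of $\mathcal U$ is spanned by part of it.
\end{lemma}

\begin{proof}
List the members of $\mathcal U$ as $U_1,U_2,\dots$ in order of nondecreasing dimension.
Suppose that we have a basis $\mathcal B$ of $U_1+\dots+U_{j-1}$ such that each $U_i$ with $i<j$ is spanned by part of $\mathcal B$.
For $i<j$, the subspace $U_j\cap U_i$ is strictly smaller than $U_j$, so it occurs earlier in the list.
By \eqref{eq:distributive}, the subspace $U_j\cap(U_1+\dots+U_{j-1})$ is therefore spanned by part of $\mathcal B$.
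Extend that part to a basis of $U_j$.
The new vectors are independent modulo $U_1+\dots+U_{j-1}$, so together with $\mathcal B$ they form a suitable basis of $U_1+\dots+U_j$.
At the end of the list, extend to a basis of $V$.
\end{proof}

\begin{proposition}\label{prop:radical}
In Notation~\ref{not:main}, let $U,U_1,\dots,U_t$ be totally invariant vector subspaces of $V$, where $t\geq1$.
Put $B=U_1\cup\dots\cup U_t$.
Then
\[
 I(U)+I(B)=I(U\cap B).
\]
In particular, \eqref{eq:distributive} holds.
\end{proposition}

\begin{proof}
Put $\ga=I(U)+I(B)$ and $\gb=I(U\cap B)$.
The linear forms in $\ga$ are those vanishing on the left side of \eqref{eq:distributive}, and the linear forms in $\gb$ are those vanishing on the right side.
So the last assertion follows from the first.
Clearly $\ga\subseteq\gb$.
We prove $\gb\subseteq\ga$ by induction on $t$, the case $t=1$ being linear algebra.

Let $t\geq2$ and put $W=U\cap U_1\cap\dots\cap U_t$.
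For each $j$, the induction hypothesis gives $\gb\subseteq I(U)+I(\bigcup_{i\neq j}U_i)$, and hence $I(U_j)\,\gb\subseteq\ga$.
Since $I(W)=I(U)+\sum_jI(U_j)$, we obtain
\begin{equation}\label{eq:killed}
 I(W)\,\gb\subseteq\ga .
\end{equation}

Choose linear coordinates $z_1,\dots,z_c,y_1,\dots,y_{N-c}$ on $V$ with $W=\{y=0\}$; we allow $c=0$.
The cones $U$, $B$ and $U\cap B$ are stable under translation by $W$, so their ideals are generated by homogeneous polynomials of positive degree in the variables $y$ alone.
Let $g_1,\dots,g_m$ be such generators of $\gb$.
After replacing $F$ by an iterate, we may assume $q>\deg g_j$ for all $j$.

Put $G_i=F^*z_i$ and $(G)=(G_1,\dots,G_c)$.
Since $F(W)\subseteq W$ and $F^{-1}(0)=\{0\}$, the origin is the only common zero of $G_1,\dots,G_c,y_1,\dots,y_{N-c}$.
Thus Theorem~\ref{thm:macaulay} gives
\begin{equation}\label{eq:high}
 S_e\subseteq(G)+I(W)\qquad\text{for all }e>c(q-1).
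\end{equation}

Let $g$ be one of the $g_j$, and consider the $c$-form
\[
 \omega=g\,dz_1\wedge\dots\wedge dz_c .
\]
The polynomial $F^*g$ lies in $\gb$ and is homogeneous of degree at least $q$.
So $F^*g=\sum_jh_jg_j$ with each $h_j$ homogeneous of positive degree.
The coefficients of $dG_1\wedge\dots\wedge dG_c$ lie in $S_{c(q-1)}$.
Hence every coefficient of $F^*\omega=(F^*g)\,dG_1\wedge\dots\wedge dG_c$ is a combination of the $g_j$ with homogeneous multipliers of degree greater than $c(q-1)$.
By \eqref{eq:high} and \eqref{eq:killed}, it lies in
\[
 \bigl((G)+I(W)\bigr)\,\gb\subseteq(G)+\ga .
\]
Corollary~\ref{cor:descent} now gives
\[
 \omega=\sum_{i=1}^cz_i\eta_i+\alpha+\beta,\qquad \eta_i\in\Omega^c,\quad\alpha\in K^c(U),\quad\beta\in K^c(B).
\]
Evaluate this equation on the vector fields $\partial/\partial z_1,\dots,\partial/\partial z_c$.
They are tangent to $U$ and to every $U_j$, so $\alpha$ contributes an element of $I(U)$ and $\beta$ contributes an element of $I(B)$.
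Therefore $g\in(z_1,\dots,z_c)+\ga$.
The substitution $z=0$ fixes $g$ and maps $\ga$ into itself, so $g\in\ga$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The morphism $f$ is finite and flat, and it lifts to a map $F$ as in Notation~\ref{not:main}.
Since $f(Z)=Z$, it permutes the irreducible components $Z_i$ of $Z$.
After replacing $f$ by an iterate, we have $f(Z_i)=Z_i$ for all $i$.
By flatness, an irreducible component $Y$ of $f^{-1}(Z_i)$ maps onto $Z_i$.
Also $Y\subseteq Z_j$ for some $j$, so that $Z_i=f(Y)\subseteq Z_j$ and $j=i$.
Thus $f^{-1}(Z_i)=Z_i$.

The cones over the $Z_i$ are therefore totally invariant, and they are vector subspaces by Theorem~\ref{thm:linear}.
Let $\mathcal U$ consist of these subspaces and all their intersections.
By Proposition~\ref{prop:radical}, Lemma~\ref{lem:basis} applies to $\mathcal U$.
The dual of the resulting basis is the required system of homogeneous coordinates.
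\end{proof}

\appendix

\section{Reduced complete intersections}

For completeness, we prove the standard fact used at the start of the proof of Theorem~\ref{thm:linear}.

\begin{lemma}\label{lem:ci}
Let $A\subseteq V$ be an irreducible cone of dimension $k$, where $0<k<N$.
Then there are homogeneous $g_{k+1},\dots,g_N\in I(A)$ such that $R=S/(g_{k+1},\dots,g_N)$ is reduced of dimension $k$.
\end{lemma}

\begin{proof}
Choose coordinates such that $(x_1,\dots,x_k)\colon A\to\CC^k$ is finite.
For $j>k$, the image of $A$ under $(x_1,\dots,x_k,x_j)$ is a hypersurface in $\CC^{k+1}$ and an irreducible cone.
It does not contain $(0,\dots,0,1)$, so it has an irreducible homogeneous equation $g_j$ that is monic in $x_j$.
The ring $R$ is then finite and free over $\CC[x_1,\dots,x_k]$.
Hence it has dimension $k$ and embeds in its generic fibre.
That fibre is a tensor product of finite field extensions of $\CC(x_1,\dots,x_k)$, which is reduced because the characteristic is zero.
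\end{proof}

\end{document}
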